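\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\gE}{\gamma_{\rm E}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\iq}{iq}
\DeclareMathOperator{\vol}{vol}
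\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vor}{Vor}
\title{The first correction in asymptotic isoperimetry for convex tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the least surface area of a parallelohedron in $\R^n$, divided by that of a ball of the same volume, is $\sqrt2\,(1-(9/8-\gE)/n)+O(n^{-1-c})$, where $\gE$ is Euler's constant. To this accuracy it equals the mean area of a Poisson--Voronoi cell, and random lattices attain it. The lower bound holds for every convex body that tiles by congruent copies. This determines the correction left open by Novaga and Song.
\end{abstract}
\maketitle

\section{Introduction}

A convex body that fills space has more surface area than a ball of the same volume. Among \emph{parallelohedra}, the convex bodies that tile by translations, the best shape is known in dimensions two, three and four \cite{Ha,HS,CN,NS4}. Novaga and Song \cite{NS} proved that in high dimension the least area is $\sqrt2+O(n^{-1/2})$ times that of the ball. They left the first correction undetermined, and it appears in Open Problem~6.1 of \cite{CN}.

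Can a carefully designed tile beat a random one at the next order?

We show that it cannot, even if rotated and reflected copies are allowed.

Write $\iq(K)=\area(\partial K)/\vol(K)^{(n-1)/n}$, and let $b_n$ be its value for a ball. As in \cite{NS}, let $\mathrm P_n\le\mathrm A_n\le\mathrm V_n$ be the infima of $\iq$ over parallelohedra, affine images of lattice Voronoi cells, and lattice Voronoi cells. The mean area of the typical Poisson--Voronoi cell of unit intensity \cite{Mo} is
\[
 \Pi_n=b_n\,\Gamma\Bigl(2-\frac1n\Bigr)\frac{\Gamma(\frac n2)\,\Gamma(n)}{\Gamma(\frac{n+1}2)\,\Gamma(n-\frac12)}
 =\sqrt2\,b_n\Bigl(1-\frac{9/8-\gE}{n}+O(n^{-2})\Bigr).
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for $n\ge2$, every convex body $K$ that tiles $\R^n$ by congruent copies satisfies
\begin{equation}\label{eq:lower}
 \iq(K)\ge\Pi_n\,(1-Cn^{-1-c}).
\end{equation}
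Moreover $\mathrm V_n\le\Pi_n+Ce^{-cn}$. Hence each $Q_n\in\{\mathrm P_n,\mathrm A_n,\mathrm V_n\}$ satisfies
\[
 \frac{Q_n}{b_n}=\sqrt2\Bigl(1-\frac{9/8-\gE}{n}\Bigr)+O(n^{-1-c}).
\]
\end{theorem}

Thus the limit $\sqrt2$ is approached from below, at the exact rate $1/n$.

\subsection{Ideas of the proof}
We view the tiling through a Gaussian window of variance $A/n$, where $A$ is a small power of $n$, and let $u_i$ be the direction of the barycenter of tile $i$. The isoperimetric inequality for the smoothed tile loses $(A/2+1-\gE)/n$. We must recover $(A/2-1/8)/n$ from the interfaces inside the window.

The gain comes from the dimension. The window sees far more than $n$ tiles, so the mean of $\ip{u_i}{u_j}^2$ is at least $1/n$. We shrink the window along a Brownian path, and this mean square appears as the drift of a lower bound for the area. We stop when only a small power of $n$ tiles remain visible.

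In most of the final windows the $u_i$ are nearly orthogonal. Convexity then forces the tiling to be almost exactly a power diagram, whose area can be expanded. In the other windows the multi-bubble theorem and a correlation inequality show that nothing gained so far is lost. A separate argument shows that these rare windows do not carry the mean square.

For the upper bound we read the area of a random Voronoi cell from the volume of an inner parallel body.

\subsection{Related work}
Gaussian windows, the use of the Milman--Neeman theorem \cite{MN}, and the bound \eqref{eq:clock} are taken from \cite{NS}. Proposition~8 there shows that comparison with a smoothed ball cannot improve the error $n^{-1/2}$. The limit $\sqrt2$ for Poisson--Voronoi cells is in \cite{HHRT}.

The correlation inequality belongs to the theory of Nakamura and Tsuji \cite{NT} and of Milman, Nakamura and Tsuji. Mulgund \cite{Mu} applied it to Gaussian maxima, and Lemma~\ref{lem:tilt} adapts his tilting argument to unequal thresholds. Xu \cite{Xu} recently proved a related first-moment inequality on the sphere.

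The bound $1/n$ is Welch's \cite{We}, and the shrinking window is Eldan's stochastic localization \cite{El}. The passage to a power diagram is a quantitative form of Voronoi's construction of canonical scalings \cite{Vo}. The upper bound rests on Schmidt's theorem on random lattices \cite{Sc}, recently extended by Klartag \cite{Kl}.

\section{The asymptotic isoperimetric quotient}

\subsection{Two Gaussian comparisons}
Let $\gamma$ be standard Gaussian measure. Let $\varphi,\Phi,\bar\Phi$ be the normal density, distribution function and tail, and put $\cJ=\varphi\circ\Phi^{-1}$. For independent standard normals $\xi_i$ and a positive probability vector $v$, set
\[
 \Psi(\beta)=\E\max_i(\beta_i+\xi_i),\qquad W(v)=\min_\beta\bigl(\Psi(\beta)-\beta\cdot v\bigr).
\]
By \cite{MN}, in the form given by \cite[Lemma~2]{NS}, a finite partition of Gaussian space with masses $v$ and total interface area $P$ satisfies
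\begin{equation}\label{eq:MN}
 \sqrt2\,P\ge W(v).
\end{equation}
At a level $\la$ put $z_i=\la-\beta_i$, $G=\prod_i\Phi(z_i)$ and $\mu_i=\varphi(z_i)/\Phi(z_i)$. Then $G\mu_i$ is the joint density of the winning label and the maximum. For $i\ne j$ we have $-\partial_i\partial_j\Psi=w_{ij}:=\int G\mu_i\mu_j\,d\la$.

Given unit vectors $u_i$, let $X_i=\ip{u_i}x$ with $x\sim\gamma$. Put $R_{ij}=\ip{u_i}{u_j}$ for $i\ne j$ and $R_{ii}=0$, so that $R\succeq-\mathrm{Id}$. The product inequality \cite[Section~4]{Mu} states that $\E\prod f_i(X_i)\ge\prod\E f_i(X_i)$ for bounded log-concave $f_i$ with $\E X_if_i(X_i)=0$. Take $f_i(t)=e^{a_it}1_{\{t\le s_i+a_i\}}$ with $a_i=\varphi(s_i)/\Phi(s_i)$. A Gaussian change of measure gives
\begin{equation}\label{eq:product}
 \Prb(X\le s-Ra)\ge e^{-a\cdot Ra/2}\prod_i\Phi(s_i).
\end{equation}

\begin{lemma}\label{lem:tilt}
There are absolute $c_0,C_0>0$ with the following property. Let $\hat\mu$ be any vector and $y=R\hat\mu$. If $z_i\ge C_0$ and $z_i(|y_i|+|\mu_i-\hat\mu_i|)\le c_0$ for all $i$, then
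\[
 \log\frac{\Prb(X\le z)}G\ge\mu\cdot y-\frac12\hat\mu\cdot y-|\mu-\hat\mu|^2-C\sum_iz_i\mu_iy_i^2 .
\]
In particular $\Prb(X\le z)\ge G(1-|\mu|^2)$ whenever all $z_i\ge C_0$.
\end{lemma}
\begin{proof}
Let $\psi(a)=\sup_s(\log\Phi(s)-as)$, attained where $\varphi(s)/\Phi(s)=a$. Then $\psi''=1/(a(s+a))\ge1$ and $\psi(a)\ge a^2/2-\log(1+a)-C$. The function
\[
 \sum_i\bigl(\psi(a_i)+z_ia_i\bigr)+\tfrac12a\cdot Ra
\]
is coercive on the positive orthant and has slope $-\infty$ at its boundary. At a minimizer $s=z+Ra$, so by \eqref{eq:product} its minimum is at most $\log\Prb(X\le z)$.

Now use $\frac12a\cdot Ra\ge a\cdot y-\frac12\hat\mu\cdot y-\frac12|a-\hat\mu|^2$, which separates the variables. The function $\psi(a)+(z_i+y_i)a-\frac12(a-\hat\mu_i)^2$ is convex. Its slope at $\mu_i$ is $y_i-\mu_i+\hat\mu_i$, and its second derivative on $[\mu_i/2,2\mu_i]$ is at least $c/(z_i\mu_i)$. Its minimum is therefore at least its value at $\mu_i$ minus $Cz_i\mu_i(y_i-\mu_i+\hat\mu_i)^2$. Sum over $i$.
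\end{proof}

\subsection{The smoothed tile}
Fix a small absolute $\eta>0$ and then a much smaller $\alpha>0$. Let $n$ be large, and put
\[
 A=n^\alpha,\qquad \eps=n^{-\eta^2}.
\]
We write $X\lesssim Y$ for $X\le A^CY$, where $C$ may depend on $\eta$ but not on $\alpha$. The letter $L$ denotes a power of $\log n$ that may change from line to line. Errors of size $O(n^{-4})$ are \emph{negligible} and are omitted.

Scale $K$ to the volume of the ball of radius $\sqrt n$, and divide all volumes and areas by $\vol(K)$. The area of $K$ becomes $S=\sqrt n\,\iq(K)/b_n$. We may assume $S\le\sqrt{2n}$. By averaging translates and compactness, there is a translation-invariant random tiling by copies of $K$.

The \emph{window of scale $a$} at $y$ is the measure $N(y,(a/n)\mathrm{Id})$. Let $p(y)$ be the mass it gives to $K$, let $Y$ have density $p$, and put
\[
 g=-\Phi^{-1}(p),\qquad V(s)=\vol\{g\le s\},\qquad T_a=\int|\nabla p|.
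\]
If a tile is drawn from a window according to its mass, that mass has the law of $p(Y)$.

Let $F(u)/u$ be the mean of the distribution function $\Phi^{1/u}$. Proposition~3 of \cite{NS} is proved in each window, so it applies to our random tiling and gives
\begin{equation}\label{eq:clock}
 \int F(p)\le\sqrt{a/n}\;S/\sqrt2\le\sqrt a .
\end{equation}
The ratio $(\cJ(p)-F(p))/p$ is bounded \cite[Lemma~5]{NS}. For $g\ge1$ it equals $(1-\gE)/g+O(g^{-3})$, by the usual expansion of normal maxima.

\begin{lemma}\label{lem:smooth}
Let $A\le a\le2\sqrt n$.
\begin{enumerate}
\item[(i)] $T_a\ge\sqrt n\,\bigl(1-(a/2+1-\gE+Ca^{-1/2})/n\bigr)$.
\item[(ii)] The law of $g(Y)$ is within $L/\sqrt a$ of $N(\sqrt a,1)$ in total variation. We have $\Prb(|g_+(Y)-\sqrt a|>r)\le Ce^{-r^2/3}$ and $V(\sqrt a/4)\le e^{-a/5}$.
\item[(iii)] The vector $m=\nabla\log p(Y)$ satisfies $|m|\le\sqrt{n/a}\,(g_++1)$ and $\E\bigl||m|/\sqrt n-1\bigr|\le C/\sqrt a$.
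\end{enumerate}
\end{lemma}
\begin{proof}
By Ehrhard's inequality \cite{Eh} the function $g$ is convex, so $\log V$ is concave. Integration by parts shows that $\pi=\varphi V$ is a probability density with mean
\[
 \bar s=\E_\pi(\log V)'=\int\cJ(p)\le\sqrt a+C.
\]
Being more log-concave than $\varphi$, it has Gaussian tails about $\bar s$.

Since $|\nabla g|\le\sqrt{n/a}$, the coarea formula and isoperimetry give $(\log V)'\ge\sqrt a\,V^{-1/n}$. Also $V\le1/\bar\Phi$. Hence $(\log V)'\ge\sqrt a-C/\sqrt a$ for $s\le3\sqrt a$, and $\bar s\ge\sqrt a-C/\sqrt a$.

The variable $g(Y)$ has density $\bar\Phi V'$. So $\Prb(g(Y)>s)\le\int_s^\infty\pi$, and $\Prb(g(Y)\le s)\le C\int_{-\infty}^{s+1}\pi$ for $s\ge0$. This is the tail bound. With \eqref{eq:clock} it yields
\[
 \bar s\le\sqrt a+(1-\gE)/\sqrt a+C/a,\qquad\text{hence}\qquad \E_\pi|(\log V)'-\sqrt a|\le C/\sqrt a .
\]
The last integral is the variation of $\pi(s)/\varphi(s-\sqrt a)=V(s)e^{-\sqrt as+a/2}$ against $N(\sqrt a,1)$. This ratio is therefore $1+O(a^{-1/2})$, both in mean and uniformly for $|s-\sqrt a|\le1$. The rest of (ii) follows.

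Concavity now gives $\E_\pi\log V\le\log V(\bar s)\le a/2+1-\gE+C/\sqrt a$. Applying isoperimetry to the level sets, we get $T_a\ge\sqrt n\,\E_\pi V^{-1/n}$, and (i) follows. Finally $\sqrt{a/n}\,|m|\le\cJ(p)/p\le g_++1$ and $\E|m|=T_a$, which gives (iii).
\end{proof}

Rescale a window of scale $A$ to the standard Gaussian, and write the masses as $v_i=\bar\Phi(g_i)$. Merge all tiles with $g_i>2\sqrt A$ into one cell. Add one more tile to it if its mass is below $\bar\Phi(2\sqrt A)$. By Lemma~\ref{lem:smooth}, with probability $1-O(n^{-50})$ the result is a \emph{regular cluster}. This means a finite polyhedral partition $(K_i)$ in which
\begin{itemize}
\item all cells but one are convex, and $\sqrt A/5\le g_i\le2\sqrt A$ for all $i$;
\item the cells with $|g_i-\sqrt A|>\log n$ have total mass at most $n^{-50}$.
\end{itemize}
Let $M_i=\int_{K_i}x\,d\gamma=|M_i|u_i$ with $|u_i|=1$, and let $P$ be the interface area. Define
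\begin{gather*}
 D=\sqrt2P-\sum_i|M_i|,\qquad\delta=D_++\frac1n,\\
 \Sigma=\sum_iv_iu_i\otimes u_i,\qquad\chi=\sum_{i,j}v_iv_j\min(nR_{ij}^2,A^2).
\end{gather*}
Let $\varsigma^2$ be the variance of $g_i$ under $v$. Section~\ref{sec:local} proves the following.

\begin{proposition}\label{prop:local}
For a regular cluster in $\R^n$, with $W=W(v)$:
\begin{enumerate}
\item[(a)] $\sum|M_i|\le W\le\sqrt2P$ and $W=\sum v_ig_i+O(A^{-1/2})$.
\item[(b)] $\|\Sigma\|_{\rm HS}^2\lesssim\delta$, and the cells with $|M_i|\le c\sqrt A\,v_i$ have total mass $\lesssim\delta$.
\item[(c)] There is a number $0<\kappa\le L\sqrt A$, depending only on $n$, such that
\[
 nD\ge\tfrac12W^3+\sqrt A\,(\varsigma^2-\tfrac98)+\kappa(\chi-1)-L .
\]
\end{enumerate}
\end{proposition}

Merging only removes interfaces, and it changes $\sum|M_i|$ negligibly on average. Averaging over the windows therefore gives
\begin{equation}\label{eq:avg}
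 0\le\E D\le\sqrt{A/n}\,\bigl(S/\sqrt2-T_A\bigr).
\end{equation}
In particular $\E\delta\lesssim1/n$ and $T_A\le\sqrt n$.

\subsection{Fluctuations of the angles}
The next lemma shows that Welch's bound survives truncation. It uses only parts (a) and (b) of Proposition~\ref{prop:local}.

\begin{lemma}\label{lem:angles}
$\E\chi\ge1-L/A$.
\end{lemma}
\begin{proof}
Let the scale $a$ decrease from $A'=A+\sqrt n$ to $A$. Move the center $y_a$ as a Brownian motion with time $(A'-a)/n$, so that the tile masses $v_i(a)$ are martingales. Put $m_i=\nabla\log v_i=|m_i|u_i$. Expectations include labels $i,j$ drawn independently from $v(a)$. Off a negligible event, $|m_i|\le2\sqrt n$.

For $a\le a'$ put $t=(a'-a)/n$, $Z=y_a-y_{a'}$ and $\tilde u_i=u_i(a')-Z/\sqrt n$. Given $y_{a'}$ and $i$, the vector $Z$ has mean $t\,m_i(a')$. By log-concavity its covariance is at most $t\,\mathrm{Id}$. With Lemma~\ref{lem:smooth}(iii) this gives
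\begin{equation}\label{eq:Z}
 \E\bigl|\ip{u_i(a')}Z-t\sqrt n\bigr|\le Cn^{-1/4},\qquad\E\bigl||Z|^2-tn\bigr|\le C .
\end{equation}
So $|\tilde u_i|^2=1-t+O(n^{-3/4})$ in mean. Also $\E\ip{m_i(a)}{\tilde u_i}=T_{a'}$, because the gradients of the masses are martingales and sum to zero. Hence
\[
 0\le\E|m_i(a)|\,|u_i(a)-\tilde u_i|^2\le(2-t)T_a-2T_{a'}+Cn^{-1/4}.
\]
Taking $a=A$ gives $T_{a'}\le\sqrt n(1-a'/2n)+Cn^{-1/4}$ for every $a'$. From now on take $a'=A'$. Lemma~\ref{lem:smooth}(i) then gives
\begin{equation}\label{eq:align}
 \E|m_i|\,|u_i-\tilde u_i|^2\le Cn^{-1/4}.
\end{equation}
At $a=A$, Proposition~\ref{prop:local}(b) lets us remove the weight, so $\E|u_i-\tilde u_i|^2\le Cn^{-3/4}$.

The matrix $\Sigma'=\sum v_i(a)u_i(A')\otimes u_i(A')$ is a martingale. At $a=A$ its Hilbert--Schmidt norm is at most $C(\|\Sigma\|_{\rm HS}+|Z|^2/n+\sum v_i|u_i-\tilde u_i|^2)$. Thus at every scale
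\[
 \sqrt n\,\|\Sigma'\|_{\rm HS}\le N_1+N_2,\qquad\E N_1^2\lesssim1,\qquad\E N_2\le Cn^{-1/4}.
\]
Put $\zeta=\sqrt n\ip{u_i(A')}{u_j(A')}$ and $\theta=(A'-a)/\sqrt n\in[0,1]$. We claim that
\begin{equation}\label{eq:score}
 \E\bigl|n^{-1/2}\ip{m_i}{m_j}-(\zeta-\theta)\bigr|\lesssim a^{-1/4}.
\end{equation}
First replace $u_i,u_j$ by $\tilde u_i,\tilde u_j$. This costs $\lesssim n^{-1/8}$, by \eqref{eq:align}, Cauchy--Schwarz and the bound on $\Sigma'$. Next, $\sqrt n\ip{\tilde u_i}{\tilde u_j}=\zeta-\theta+O(n^{-1/4})$ in mean, by \eqref{eq:Z}. Finally replace the bounded factor $|m_i||m_j|/n$ by one. Cauchy--Schwarz within the window and Lemma~\ref{lem:smooth}(iii) bound the cost by $A^Ca^{-1/4}$. This proves \eqref{eq:score}. At $a=A$ the first two steps also give $\sqrt n\ip{u_i}{u_j}=\zeta-1+O(A^Cn^{-1/8})$ in mean.

Let $\varpi_\theta$ be the law of $\zeta$. It\^o's formula for $v_iv_j$ and \eqref{eq:score} give
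\[
 \partial_\theta\varpi_\theta=(\zeta-\theta)\varpi_\theta+e_\theta,\qquad\int_0^1\|e_\theta\|_{\rm TV}\,d\theta\lesssim n^{-1/8}.
\]
Let $M=\log^2n$. Solving forward shows that $\varpi_\theta(\zeta<-M)\lesssim n^{-1/8}$ for $\theta\ge1/2$. Solving backward from $\theta=1$ on $\{\zeta\ge-M\}$ gives, for $0\le s\le1/M$,
\[
 \int_{\zeta\ge-M}e^{-s(\zeta-1)}\,d\varpi_1=e^{s^2/2}+O(A^Cn^{-1/8}).
\]
Take $s=1/A$ and use this identity at $0,s,2s$. We get $\int_{\zeta\ge-M}(1-e^{-s(\zeta-1)})^2d\varpi_1\ge s^2-A^Cn^{-1/8}$. The integrand is at most $(1+L/A)s^2\min((\zeta-1)^2,A^2)$, and the lemma follows.
\end{proof}

\subsection{The lower bound for convex tiles}
\begin{proof}[Proof of \eqref{eq:lower}]
Average Proposition~\ref{prop:local}(c) over the regular windows. Part (a) gives $\E W\ge\sqrt{A/n}\,T_A\ge\sqrt A(1-A/n)$. Since $W=\sqrt A+O(L)$, we have $\E W^3\ge(\E W)^3+2\sqrt A\Var W$. Part (a) and Lemma~\ref{lem:smooth}(ii) give $\Var W+\E\varsigma^2=1+O(L/\sqrt A)$. With Lemma~\ref{lem:angles} we obtain
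\[
 n\,\E D\ge\tfrac12A^{3/2}-\tfrac18\sqrt A-L .
\]
By \eqref{eq:avg} and Lemma~\ref{lem:smooth}(i),
\[
 \frac S{\sqrt{2n}}\ge1-\frac{A/2+1-\gE}n+\frac{A/2-1/8}n-\frac L{n\sqrt A}.
\]
This is \eqref{eq:lower} with $c=\alpha/3$. Enlarging $C$ covers the remaining dimensions.
\end{proof}

\subsection{The matching upper bound and typical Voronoi cells}
Let $\Lambda$ be a Haar-random lattice of covolume one, and let $S=\iq(\Vor\Lambda)$. Schmidt's theorem \cite{Sc} concerns a Borel set $E$ with $E\cap-E=\emptyset$ and $\vol E\le cn$. It states that $\Lambda$ misses $E$ with probability $e^{-\vol E}+O(e^{-cn})$.

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:main}]
Let $t=e^{-c'n}$ with $c'$ small. The ball of radius $t$ about $x$ lies in $\Vor\Lambda$ exactly when $\Lambda$ misses
\[
 E_x=\{v:|v|^2/2<\ip xv+t|v|\}.
\]
By Brunn--Minkowski, the set of such $x$ has volume at most $e^{-tS}$.

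Let $u$ be the volume of the ball of radius $|x|$, and let $\theta$ be uniform on the unit sphere. Polar integration shows that $\vol E_x$ is the mean volume of the ball of radius $2(|x|\theta_1+t)_+$. For $u\le cn$, Taylor's formula gives
\[
 \vol E_x\le u+t\,b_n\frac{\E(\theta_1)_+^{n-1}}{\E(\theta_1)_+^n}\,u^{1-1/n}+t^2n^C .
\]
The ratio of moments is $\Gamma(\frac n2)\Gamma(n)/(\Gamma(\frac{n+1}2)\Gamma(n-\frac12))$. The set $E_x\cap-E_x$ lies in the ball of radius $2t$. That ball contains a nonzero lattice point with superexponentially small probability, so we may remove it and apply Schmidt's theorem. Integration over $u\le cn/2$ gives
\[
 \E e^{-tS}\ge1-t\Pi_n-t^2n^C-Ce^{-cn}.
\]
Hence $\E(1-e^{-tS})/t\le\Pi_n+Ce^{-c''n}$, and some lattice has $S\le\Pi_n+Ce^{-c''n}$.
\end{proof}

\begin{corollary}\label{cor:typical}
With probability $1-O(n^{-c/2})$, the Voronoi cell of a Haar-random lattice has quotient $\Pi_n(1+O(n^{-1-c/2}))$. For large $n$ and all $m\ge n+Cn^{1-c}$ we have $\mathrm P_n/b_n<\mathrm P_m/b_m<\sqrt2$.
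\end{corollary}
\begin{proof}
For the first claim, apply Markov's inequality to the excess of $(1-e^{-tS})/t$ over the lower bound supplied by \eqref{eq:lower}. The second follows from the expansion in Theorem~\ref{thm:main}.
\end{proof}

\section{The deficit of a convex Gaussian cluster}\label{sec:local}

We now prove Proposition~\ref{prop:local}. Let $I(x)$ be the label of the cell containing $x$. There are at most $e^{3A}$ labels.

\subsection{Linear scores}
Let $\beta$ attain $W(v)$, normalized by $G(0)=1/e$. Put
\[
 \Theta=\sum_i\bar\Phi(z_i),\qquad\la_-=-3A^{-1/2}\log\log n,\qquad\cI=[\la_-,2A].
\]
The inequality $v_i\ge\bar\Phi(-\beta_i)/e$ gives $-\beta_i\ge\sqrt A/6$. Then $G(-1)\le\exp(-e^{c\sqrt A})$, and $v_i\le\bar\Phi(-1-\beta_i)+G(-1)$ gives $-\beta_i\le3\sqrt A$. So every $\mu_i$ decays at a rate of order $\sqrt A$ near zero. The identity $v_i=\int G\mu_i$ now yields $-\beta_i=g_i+O(A^{-1/2})$, and hence the formula for $W$ in (a).

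Levels outside $\cI$ contribute negligibly to the integrals below. For $\la_-\le\la\le5A^{-1/2}\log n$, and apart from cells of negligible total mass,
\begin{equation}\label{eq:gumbel}
 \mu_i=\sqrt A\,v_ie^{-\sqrt A\la}\bigl(1+O(L/\sqrt A)\bigr),\qquad(\log\Theta)''=\varsigma^2-1+O(L/\sqrt A).
\end{equation}
Up to negligible errors, $G=e^{-\Theta}$ and $W=\int G\Theta''=\int G\Theta'^2$. Thus $W$ is the mean of $k=-\Theta'/\Theta$ under the probability measure $G\Theta|\Theta'|\,d\la$. By \eqref{eq:gumbel}, $k=W+O(L/\sqrt A)$ on the above range. Since $\int G\Theta''^2$ is the mean of $(k^2+(\log\Theta)'')^2/k$,
\begin{equation}\label{eq:cubic}
 \int G\Theta''^2\,d\la=W^3+2\sqrt A(\varsigma^2-1)+O(L).
\end{equation}

Define the scores $s_i=\beta_i+X_i$, and put $H(\la)=\Prb(\max s_i\le\la)$. Then
\begin{equation}\label{eq:split}
 W-\sum_i|M_i|=\int(H-G)\,d\la+\E(\max_is_i-s_I).
\end{equation}
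Lemma~\ref{lem:tilt} gives $H\ge G$ up to a negligible error. With \eqref{eq:MN} this proves (a), and both terms on the right of \eqref{eq:split} are at most $\delta$. Since $H$ increases and $G(\la_-+2A^{-1/2})$ is negligible, we deduce
\begin{equation}\label{eq:low}
 \Prb(s_I<\la_-)\lesssim\delta .
\end{equation}
Suppose at most a small fraction $c$ of $K_i$ has $s_i<\la_-$. Then
\[
 |M_i|\ge(1-c)v_i(\la_--\beta_i)-\cJ(cv_i)\ge c'\sqrt A\,v_i.
\]
So \eqref{eq:low} proves the second half of (b).

Realize $x$ as $B_1$ for a Brownian motion $B$. Put $\beta_i(t)=\beta_i+\ip{u_i}{B_t}$ and
\begin{gather*}
 F_i=\Phi\Bigl(\frac{\la-\beta_i(t)}{\sqrt{1-t}}\Bigr),\qquad f_i=F_i',\qquad\mu_i=\frac{f_i}{F_i},\qquad\nu_i=-\frac{f_i'}{F_i},\\
 G_t=\prod_iF_i,\qquad\Theta_t=\sum_i(1-F_i).
\end{gather*}
Primes denote derivatives in $\la$. Each $F_i$ and each of its derivatives is a martingale.

At time $1/2$, all $\beta_i(t)$ are below $-c\sqrt A$ off a negligible event. Lemma~\ref{lem:tilt}, applied conditionally, gives $H\ge\E e^{-\Theta_{1/2}}$. By \eqref{eq:split} there is $\la\in[0,A^{-1/2}]$ at which $\Delta=\Theta_{1/2}-\Theta_0$ satisfies
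\[
 \E\min(\Delta^2,|\Delta|)\le C\,\E(e^{-\Delta}-1+\Delta)\lesssim\delta .
\]
The mean Hessian of $\Delta$ as a function of $B_{1/2}$ is $\sum z_i\varphi(z_i)u_i\otimes u_i\succeq\Sigma$. Test $\Delta$ against the normalized Hermite quadratic with this matrix. That quadratic has exponential tails, and $|\Delta|\le e^{3A}$. We obtain $\|\Sigma\|_{\rm HS}\lesssim\sqrt\delta+\delta$, which completes (b).

Part (c) is trivial if $nD\ge A^3$. We therefore assume from now on that $\delta\lesssim1/n$.

\subsection{Shrinking the window}
Let $v_i(t)=\Prb(I=i\mid B_t)$ and $\Sigma_t=\sum f_iu_i\otimes u_i$. Define $t_1$ by $(1-t_1)A=\eta\log n$. Let $\tau$ be the smaller of $t_1$ and the first time at which one of the following holds:
\begin{equation}\label{eq:stop}
\begin{gathered}
 \|\Sigma_t(\la_-)\|_{\rm op}\ge\eps,\qquad\max_iv_i(t)\ge\eps,\qquad\max_i|\beta_i(t)|\ge A,\\
 \|\Theta_t-\Theta_0\|_{W^{3,1}(\cI)}\ge\eps^{1/3}.
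\end{gathered}
\end{equation}
Up to time $\tau$, every $\beta_i(t)$ stays below $\la_-$. Hence on $\cI$ we have
\[
 \|\Sigma_t\|_{\rm op}\le\eps,\qquad\mu_i\le2\eps,\qquad\mu_i\le\nu_i,\qquad\sum\mu_i\lesssim1,\qquad G_t=(1+O(\eps^{1/4}))G_0.
\]
Each further derivative of $f_i$ costs a factor $\lesssim1$. Levels outside $\cI$ remain negligible.

Put $Y=R\mu$ and
\begin{align*}
 \cL_t&=\frac12\int G_t\,\mu\cdot Y\,d\la,&\cW_t&=\frac12\int G_t\sum_{i,j}\nu_i\nu_jR_{ij}^2\,d\la,\\
 \cU_t&=\int G_t\sum_i\mu_iY_i^2\,d\la,&\cQ_t&=\int G_t\sum_{i,j}\mu_i\mu_jR_{ij}^2\,d\la .
\end{align*}
Let $\cR=\sum R_{ij}\partial_i\partial_j$, acting on the offsets. The function $G_t$ solves the backward heat equation for independent offsets. So $G_t$ and each of its derivatives has drift given by $\frac12\cR$. In particular $\Psi_t=\E_\xi\max(\beta_i(t)+\sqrt{1-t}\,\xi_i)$ has drift $-\cL_t$.

Sorting the terms of $\cR^2G_t$ by repeated indices gives
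\[
 \cR^2G_t\ge G_t\Bigl(2\sum\nu_i\nu_jR_{ij}^2-4\sum(\nu_i+\mu_i^2)Y_i^2\Bigr).
\]
The drift of $\cL_t$ therefore satisfies
\begin{equation}\label{eq:drift}
 \tfrac12\cR\cL_t\ge\cW_t-A^C\cU_t .
\end{equation}

At a fixed level let $Q=\sum f_if_jR_{ij}^2$ and $U=\sum f_i(Rf)_i^2$. The drift of $Q$ is $\sum f_i'f_j'R_{ij}^3\lesssim Q$. The drift of $U$ is
\[
 \sum_if_i\Bigl|\sum_jf_j'R_{ij}u_j\Bigr|^2+2\sum_{i,j}(Rf)_if_i'f_j'R_{ij}^2\lesssim\sqrt\eps\,Q,
\]
because $\|\Sigma_t\|_{\rm op}\le\eps$ and $|(Rf)_i|\lesssim\sqrt\eps$. By Cauchy--Schwarz, $\sum\mu_iY_i^2\lesssim U+\eps^2Q$.

At time zero $|\mu|^2$ is negligible, so $\cL_0=\frac12\int G_0|\sum\mu_iu_i|^2\ge0$ and $\cU_0\lesssim\eps\cL_0$. Part (b) gives $\cQ_0\lesssim\delta$. Set $\cZ=\delta+\cL_0+\E\int_0^\tau\cW_t\,dt$. Optional stopping now gives, for all $t$,
\begin{equation}\label{eq:apriori}
\begin{gathered}
 \E\cQ_{t\wedge\tau}\lesssim\cZ,\qquad\E\cU_{t\wedge\tau}\lesssim\sqrt\eps\,\cZ,\\
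 \E\cL_{t\wedge\tau}\ge\cL_0+\E\int_0^{t\wedge\tau}\cW_s\,ds-A^C\sqrt\eps\,\cZ .
\end{gathered}
\end{equation}

Let $n_{ij}$ be the unit normal from $K_i$ to $K_j$. By the divergence theorem, $D$ is the Gaussian integral of $\sqrt2-\ip{n_{ij}}{u_j-u_i}$ over the interfaces. Let $D_t$ be the same integral against $N(B_t,(1-t)\mathrm{Id})$. It is a martingale.

Rescaling this window to the standard Gaussian multiplies $D_t$ and $\cL_t$ by $\sqrt{1-t}$. It turns $D_t$ into $\sqrt2P-\E X_I$ for the rescaled cluster. The other quantities change by powers of $1-t\gtrsim1$. Lemmas~\ref{lem:every} and~\ref{lem:good} are stated in these rescaled coordinates.

\subsection{A bound in every window}
At time $\tau$ let $v$ be the actual masses and $\beta$ the current offsets. Their mismatch is $\cB=\Psi(\beta)-\beta\cdot v-W(v)\ge0$.

\begin{lemma}\label{lem:every}
$W(v)-\E X_I\ge\cL-A^C(\eps^{1/4}\cB+\eps^{-1/4}\cU)$.
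\end{lemma}
\begin{proof}
Let $\beta^*$ attain $W(v)$, and star the associated quantities. Put $\rho_i=G\mu_i$ and
\[
 H_i=\bigl(\sqrt{\rho_i^*}-\sqrt{\rho_i}\bigr)^2+\sqrt{GG^*}\bigl(\sqrt{\mu_i^*}-\sqrt{\mu_i}\bigr)^2 .
\]
The two terms have the same total integral, since $(\sqrt{GG^*})'=\frac12\sqrt{GG^*}\sum(\mu_i+\mu_i^*)$. We first show that $\int\sum H_i\lesssim\cB$ for a suitable additive normalization of $\beta^*$.

Let $\bar v=\nabla\Psi(\beta)$ and $h=A^{-C}$ with $C$ large. Since $|\beta_i|\lesssim1$, changing the offsets by at most $h$ changes each $\bar v_i$ by a bounded factor. In this range the Hessian of $\Psi$ is a graph Laplacian with degrees $\lesssim\bar v_i$. Its weights satisfy $w_{ij}\gtrsim\bar v_i\bar v_j$, by Chebyshev's inequality for the decreasing functions $\mu_i,\mu_j$. Testing the minimum that defines $W$ at the offsets $\beta_i+h(v_i-\bar v_i)/(v_i+\bar v_i)$ gives
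\[
 \sum_i\frac{(v_i-\bar v_i)^2}{v_i+\bar v_i}\lesssim\cB .
\]
Let $e$ be $\beta^*-\beta$ truncated to $[-h,h]$, and normalize $\beta^*$ so that $\bar v\cdot e=0$. The vectors $e$ and $\beta^*-\beta-e$ are similarly ordered, and the Hessian is a Laplacian everywhere. Therefore
\[
 (v-\bar v)\cdot e\ge(\nabla\Psi(\beta+e)-\bar v)\cdot e\gtrsim\sum\bar v_ie_i^2 .
\]
By Cauchy--Schwarz, $\sum(v_i+\bar v_i)e_i^2\lesssim\cB$.

The second expression for the Hellinger distance now shows that the laws of (label, maximum) for $\beta$ and $\beta+e$ have squared distance $\lesssim\cB$. For $\beta+e$ and $\beta^*$ the outcomes agree unless a truncated label wins, which has probability $\lesssim\cB$. Hence $\int\sum H_i\lesssim\cB$.

As in \eqref{eq:split},
\[
 W(v)-\E X_I\ge\int\bigl(\Prb(X\le z^*)-G^*\bigr)\,d\la.
\]
The integral of $G^*$ over $\{G^*<n^{-100}\}$ is negligible. At the other levels $\mu_i^*\lesssim\eps$. Indeed, where $G^*=1/2$ each $\bar\Phi(z_i^*)$ is at most $2v_i\le2\eps$. As the level decreases, the largest of these terms grows more slowly than their sum, which stays below $100\log n$. On $\cI$ we may also cap the thresholds $z_i^*$ at $A^2$, at negligible cost.

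At levels in $\cI$ where $G^*\ge G/4$, use Lemma~\ref{lem:tilt} with $\hat\mu=\sqrt{G/G^*}\,\mu$. Its hypothesis holds because $|Y_i|\lesssim\sqrt\eps$. The integrand is then at least
\[
 \sqrt{GG^*}\,\mu^*\cdot Y-\tfrac12G\mu\cdot Y-\bigl|\sqrt{G^*}\mu^*-\sqrt G\mu\bigr|^2-A^CG\sum\mu_i^*Y_i^2 .
\]
At these levels
\begin{gather*}
 G\mu_i^*\le C(\rho_i+H_i),\qquad|\sqrt{GG^*}\mu_i^*-\rho_i|\le C\sqrt{(\rho_i+H_i)H_i},\\
 (\sqrt{G^*}\mu_i^*-\sqrt G\mu_i)^2\le C(\mu_i+\mu_i^*)H_i.
\end{gather*}
So the integral falls short of the corresponding part of $\cL$ by at most $A^C(\sqrt{\cB\,\cU}+\sqrt\eps\,\cB+\cU)$.

At the remaining levels use $\hat\mu=0$. The shortfall is $\lesssim\sqrt\eps\sum(\rho_i+\rho_i^*)$. Where $G^*<G/4$ we have $\rho_i+\rho_i^*\le CH_i$, and outside $\cI$ the mass of $\rho$ is negligible. These levels therefore cost $\lesssim\sqrt\eps\,\cB$.
\end{proof}

Return to the original coordinates, and let $\mathcal E$ be the error term in Lemma~\ref{lem:every}. The lemma gives
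\[
 \cB\le\Psi_\tau-\E(s_I\mid B_\tau,\tau)-(1-\tau)\cL_\tau+\mathcal E.
\]
Since $\Psi_t$ has drift $-\cL_t$ and $\Psi_0-\E s_I\le D$, we get
\[
 \E\cB\le D-\int_0^1\E\cL_{t\wedge\tau}\,dt+\E\mathcal E.
\]
With \eqref{eq:apriori} this yields $\E\mathcal E\lesssim\eps^{1/4}\cZ$. By \eqref{eq:MN}, $D=\E D_\tau\ge\E\cL_\tau-\E\mathcal E\ge\cZ-\delta-A^C\eps^{1/4}\cZ$. We conclude that
\begin{equation}\label{eq:closed}
 \cZ\le3\delta\lesssim1/n,\qquad\E\mathcal E\lesssim\eps^{1/4}/n .
\end{equation}

\subsection{A sharper bound in most windows}
Rescale the window at time $t_1$. Let $N=n^{C\sqrt\eta}$, where $C$ is a large absolute constant. In this subsection the exponents in $N^C$ are also absolute. Put
\[
 J=\{i:\beta_i\ge-10\sqrt{\log n}\},\qquad K_0=\bigcup_{i\notin J}K_i,
\]
and define
\begin{align*}
 \fe&=\gamma(K_0)+\E\min(1,\max_is_i-s_I),\\
 \mathfrak t&=\E\bigl[(X_I-4\sqrt{\eta\log n})_+1_{K_0}\bigr].
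\end{align*}
Call the window \emph{good} if none of the conditions \eqref{eq:stop} occurs by time $t_1$, the cells in $J$ are convex, and
\[
 |J|\le N,\qquad\max_{i,j\in J}|R_{ij}|\le\frac N{\sqrt n},\qquad\fe\le\frac Nn,\qquad\sum_{i\notin J}(1-F_i(\la_-))\le n^{-20}.
\]

\begin{lemma}\label{lem:likely}
The window is good with probability at least $1-\eps^{1/7}$. Moreover $\E\fe\lesssim1/n$ and $\E\mathfrak t\lesssim n^{-1-\eta/2}$.
\end{lemma}
\begin{proof}
We work in the original coordinates. Direct Gaussian integration for $f_i$, and hypercontractivity for $v_i$, give
\begin{equation}\label{eq:atoms}
 \E\sum f_i(t)^2+\E\sum v_i(t)^2\lesssim e^{-c(1-t)A}.
\end{equation}
At $t_1$ the right side is $n^{-c\eta}$. Doob's inequality thus handles the second condition in \eqref{eq:stop}. The third has negligible probability. The derivatives of $\Theta_t$ have quadratic variation $\lesssim\eps$ up to $\tau$, so the fourth has probability $\lesssim\eps^{1/6}$.

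For the first condition, note that $\|\Sigma_\tau\|_{\rm HS}^2=Q+\sum f_i^2$. By \eqref{eq:apriori}, \eqref{eq:closed} and \eqref{eq:atoms}, its mean is $\lesssim n^{-c\eta}$ at some $\la\in[0,A^{-1/2}]$. We have $f_i(\la_-)^2\le Cf_i(\la)f_i(2\la_--\la)$ and $\E\sum f_i(2\la_--\la)\lesssim1$. Cauchy--Schwarz gives $\E\|\Sigma_\tau(\la_-)\|_{\rm op}\lesssim n^{-c'\eta}$.

Put $a'=\sqrt\eta\log n$. Membership in $J$ means $\beta_i(t_1)\ge-10a'/\sqrt A$, which has probability at most $e^{Ca'}v_i$. This controls $|J|$ and excludes the nonconvex cell.

Define $t'$ by $(1-t')A=a'$. Given $\beta_i(t_1)$ with $i\in J$, the variable $\beta_i(t')$ is Gaussian. Its mean is at least $-Ca'/\sqrt A$ and its variance is at most $a'/A$. With probability $1-e^{-a'}$, therefore, all $i\in J$ have $\beta_i(t')\ge-C'a'/\sqrt A$. If $\tau>t'$, they then have $f_i(t')\ge e^{-C''a'}$ on $[0,A^{-1/2}]$. Markov's inequality for $\cQ_{t'\wedge\tau}$ now bounds every $R_{ij}$ on $J$.

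Conditioning on $s_i$ in the same way gives $\sum_i\Prb(s_i\ge\la_-,\,i\notin J)\le n^{-39}$. This controls the last condition for goodness. It also shows that $K_0\subset\{s_I<\la_-\}$ up to a negligible set. So \eqref{eq:split} and \eqref{eq:low} give $\E\fe\lesssim1/n$.

Finally, the rescaled $X_I$ equals $\sqrt{1-t_1}\ip{u_I}{B_1}$ plus a centered normal variable of variance $t_1$, independent of $B_1$. The first term is at most $3\sqrt{\eta\log n}$ off a negligible event. With \eqref{eq:low} this bounds $\E\mathfrak t$.
\end{proof}

\begin{lemma}\label{lem:good}
In a good window,
\begin{multline*}
 \sqrt2P-\E X_I\ge\cL+\int G\sum_{i,j}\mu_i\mu_j\Bigl(\frac{z_iz_j}2-\frac18\Bigr)R_{ij}^2\,d\la\\
 -\mathfrak t-A^C\bigl(\eps^{1/4}(\fe+\cQ)+\eps^{-1/4}\cU\bigr)-n^{-1.001}.
\end{multline*}
\end{lemma}
\begin{proof}
All indices now range over $J$, which changes the right side negligibly. The density of $(s_i)_{i\in J}$ is within a factor two of that of independent normals, off a negligible set.

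\emph{Step 1. A first comparison of areas.}
Let $P_{ij}$ be the interface areas, and let $P_0$ be the perimeter of $K_0$. Put $d_{ij}=|u_j-u_i|$, $\hat u_{ij}=(u_j-u_i)/d_{ij}$ and
\[
 \fm=P_0+\sum_{i<j}P_{ij}|n_{ij}-\hat u_{ij}|^2 .
\]
The divergence theorem gives
\begin{equation}\label{eq:div}
 \int_{K_i}x\,d\gamma=-\sum_jP_{ij}n_{ij}+O(P_0).
\end{equation}
The interfaces with $K_0$ contribute at least $(\sqrt2-1)P_0$ to $\sqrt2P-\E X_I1_{K_0^c}$. Gaussian isoperimetry gives $P_0\ge\sqrt{\log n}\,\gamma(K_0)$, and $\E X_I1_{K_0}\le4\sqrt{\eta\log n}\,\gamma(K_0)+\mathfrak t$. Hence
\begin{equation}\label{eq:calib}
 \sqrt2P-\E X_I\ge\sum_{i<j}P_{ij}(\sqrt2-d_{ij})+\fm/5-\mathfrak t .
\end{equation}

Let $C_i$ be the set where $s_i$ is largest, and let $P^\circ_{ij}$ be the areas for this power diagram. Put $D^\circ=\sum_{i<j}P^\circ_{ij}(\sqrt2-d_{ij})$. Separating the points where the top two scores differ by at most $n^{-1/2}$ gives $\gamma(K_i\triangle C_i)\le N^Cn^{-1/2}$.

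Pairing \eqref{eq:div} with $u_i$ gives $\sum_jP_{ij}\le C(1+\fm)$. For fixed $i$, the Gram matrix of the $\hat u_{ij}$ is at least $\mathrm{Id}/3$. Comparing \eqref{eq:div} for $K_i$ and $C_i$ therefore gives
\begin{equation}\label{eq:crude}
 |P_{ij}-P^\circ_{ij}|\le N^C(n^{-1/2}+\sqrt\fm+\fm).
\end{equation}
Since $|\sqrt2-d_{ij}|\le N/\sqrt n$, either \eqref{eq:calib} is at least $D^\circ-\mathfrak t$, or $\fm\le N^C/n$. Steps 2 and 3 treat the second case.

\emph{Step 2. Convexity forces a power diagram.}
Put $\sigma=n^{-1/100}$, $p_i=\mu_i(0)$ and $J'=\{i:p_i\ge\sigma\}$. We have $\sum_{J'}p_i\ge1$, and $\mu_i\lesssim p_i$ on $\cI$. For $i,j\in J'$, convexity gives a nonzero affine function $\ell_{ij}=-\ell_{ji}$ that is nonnegative on $K_i$ and nonpositive on $K_j$. Norms of affine functions are taken in $L^2(\gamma)$.

Let $h=1/A$, and let $T\subset J'$ have two or three elements. Consider the flat on which the scores in $T$ agree. Let $E_T$ be the part of it where their common value lies in $[4h,5h]$ and all other scores are nonpositive. Let $\Omega_T$ be the union of the normal balls of radius $h$ centered on $E_T$.

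Then $\gamma(\Omega_T)\gtrsim\prod_Tp_i$, and on $\Omega_T$ the scores in $T$ exceed the others by $2h$. The conditional law on $E_T$ has density $\lesssim1$ with respect to a standard Gaussian on the flat, centered at distance $O(\sqrt{\log n})$ from the origin. So any affine $\psi$ that is constant in the normal directions has $|\psi|\gtrsim\|\psi\|$ on nine tenths of $E_T$.

For $T=\{i,j\}$ write $\ell_{ij}=c_{ij}(s_i-s_j)+\psi$, with $\psi$ constant in the normal direction. Where $\ell_{ij}$ and $s_i-s_j$ have opposite signs, the top score does not belong to the actual cell. Integrate along the normal segments. If $c_{ij}\le0$, we get $\fe\gtrsim\sigma^2$, which is impossible. So we may normalize $c_{ij}=1$. The set $\Omega_T$ then contributes $\gtrsim p_ip_j\min(1,\|\psi\|^2)$ to $\fe$. These sets are disjoint, so $e_{ij}=\|\ell_{ij}-(s_i-s_j)\|$ satisfies
\begin{equation}\label{eq:pairs}
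 \sum_{i,j\in J'}p_ip_je_{ij}^2\lesssim\fe,\qquad\max e_{ij}\le n^{-0.48}.
\end{equation}

For $T=\{i,j,k\}$ choose coefficients close to one such that $\psi=c_1\ell_{ij}+c_2\ell_{jk}+c_3\ell_{ki}$ is constant on the normal discs. In a disc, the points where all three functions have the sign of $\psi$ form a triangle of area comparable to $\psi^2$. This triangle misses $K_i\cup K_j\cup K_k$. For most discs it lies inside the disc, by \eqref{eq:pairs}. For most discs the other cells also fill less than half, since $\fe\le N/n$.

By the relative isoperimetric inequality in the disc, those other cells have boundary length at least $c|\psi|$. Their boundaries in $\Omega_T$ thus have Gaussian area $\gtrsim\sigma^3\|\psi\|$.

On the other hand, this area is at most $N^C/n$. For $K_0$ this follows from $P_0\le\fm$. For $l\in J\setminus T$, apply the divergence theorem on $K_l$ to the field $\phi u_l$, where $\phi=\min(1,(\max s-s_l-h)_+/h)$. The volume integral is $\lesssim\fe$. We have $\phi=1$ on $\Omega_T$, and $-\ip{n_{lr}}{u_l}\ge\frac12-C|n_{lr}-\hat u_{lr}|^2$ for every neighbor $r\in J$. This gives the bound. Therefore
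\begin{equation}\label{eq:triple}
 \|c_1\ell_{ij}+c_2\ell_{jk}+c_3\ell_{ki}\|\le\theta:=n^{-0.96}.
\end{equation}

Fix two labels $o,o'\in J'$. Put $\ell_o=0$ and $\ell_{o'}=\ell_{o'o}$. By \eqref{eq:triple} there is a multiple $\ell_i$ of $\ell_{io}$ such that $\ell_i-\ell_{o'}$ is within $C\theta$ of a positive multiple of $\ell_{io'}$. The triples $\{i,j,o\}$ and $\{i,j,o'\}$ give
\[
 \ell_{ij}=c\,\ell_i-d\,\ell_j+O(\theta)=c'(\ell_i-\ell_{o'})-d'(\ell_j-\ell_{o'})+O(\theta).
\]
The gradients of $\ell_i,\ell_j,\ell_{o'}$ are uniformly independent, so $c=d+O(\theta)$.

Define new scores by $s_i'=s_o+\ell_i$ on $J'$ and $s_i'=s_i$ elsewhere. For $i,j\in J'$, the difference $s_i'-s_j'$ is within $C\theta$ of a positive multiple of $\ell_{ij}$. The corrections $\phi_i=s_i'-s_i$ satisfy $\|\phi_i\|\le C(e_{io}+e_{io'}+e_{oo'})$. Averaging over $o,o'$ in \eqref{eq:pairs}, we may choose these labels so that
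\begin{equation}\label{eq:phi}
 \sum_ip_i\|\phi_i\|^2\lesssim\fe,\qquad\text{and hence}\qquad\max\|\phi_i\|\le N^C(n\sigma)^{-1/2}.
\end{equation}

\emph{Step 3. A second comparison of areas.}
Let $C_i'$, $P'_{ij}$ and $\hat u'_{ij}$ be the cells, areas and normals for the scores $s'$. For $i\ne j$ in $J'$, we have $\gamma(K_i\cap C_j')\le L\theta$. If also $P_{ij}>0$, then $|n_{ij}-\hat u'_{ij}|\le C\theta$.

Now let $k\in J\setminus J'$. For $r\le h$, the set where $s_k$ is within $r$ of the largest other score has measure $\lesssim\sigma r$. Take $r$ of order $N^C(n\sigma)^{-1/2}$. This shows that both $K_k\triangle C_k$ and $C_k\triangle C_k'$ have measure at most $N^C\sqrt{\sigma/n}$. Also $P_{ik}\le N^C\sigma$ by \eqref{eq:crude}, so
\[
 P_{ik}|n_{ik}-\hat u'_{ik}|\le\sqrt{P_{ik}\fm}+CP_{ik}\max\|\phi_j\|\le N^C\sqrt{\sigma/n}.
\]
Comparing \eqref{eq:div} for $K_i$ and $C_i'$ now gives $|P_{ij}-P'_{ij}|\le N^C\sqrt{\sigma/n}$ for all $i,j\in J$. Thus \eqref{eq:calib} is at least $D'-\mathfrak t-n^{-1.004}$, where $D'=\sum_{i<j}P'_{ij}(\sqrt2-d_{ij})$.

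\emph{Step 4. Expansion.}
For affine scores with gradients $u_i'$, the area $P'_{ij}$ equals $|u_i'-u_j'|$ times $-\partial_i\partial_j\E\max s'$. Derivatives in the covariance are given by the heat equation. All derivatives that occur are bounded near the identity covariance. Since $d_{ij}(\sqrt2-d_{ij})=R_{ij}-R_{ij}^2/4+O(|R_{ij}|^3)$, Taylor's formula gives
\[
 D^\circ=\cL+\tfrac12\cR\cL-\tfrac14\sum_{i<j}w_{ij}R_{ij}^2+O(n^{-1.4}).
\]
By \eqref{eq:drift} and $\nu_i=z_i\mu_i$, this is at least the first line of the asserted bound minus $A^C\cU+n^{-1.3}$.

It remains to compare $D'$ with $D^\circ$. Put $\Gamma_{kl}=\ip{u_k}{\nabla\phi_l}+\ip{\nabla\phi_k}{u_l}$. Up to $O(n^{-1.4})$,
\[
 D'-D^\circ=\sum_k\phi_k(0)\partial_k\cL+\frac12\sum_{k,l}\Gamma_{kl}\partial_k\partial_l\cL+\frac14\sum_{i<j}w_{ij}R_{ij}(\Gamma_{ii}+\Gamma_{jj}-2\Gamma_{ij}).
\]
Differentiate $\cL$ under the integral. For $k\ne l$ this gives
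\begin{align*}
 |\partial_k\cL|+|\partial_k^2\cL|&\lesssim\int G\mu_k\bigl(|Y_k|+|\mu\cdot Y|\bigr),\\
 |\partial_k\partial_l\cL|&\lesssim\int G\mu_k\mu_l\bigl(|R_{kl}|+|Y_k|+|Y_l|+|\mu\cdot Y|\bigr).
\end{align*}
In the last sum of the expansion, the diagonal entries of $\Gamma$ contribute $\frac14\sum\Gamma_{ii}\int G\mu_iY_i$. By \eqref{eq:phi}, we have $\sum\mu_k\|\phi_k\|^2\lesssim\fe$. The bound on $\Sigma_t$ then gives $\sum\mu_k\mu_l\Gamma_{kl}^2\lesssim\eps\fe$. Cauchy--Schwarz yields
\[
 |D'-D^\circ|\lesssim\sqrt\fe\,\bigl(\sqrt\cU+\sqrt{\eps\cQ}\bigr)+n^{-1.4},
\]
which completes the proof.
\end{proof}

\subsection{The total gain}
\begin{proof}[Proof of Proposition~\ref{prop:local}(c)]
In $D=\E D_\tau$, use Lemma~\ref{lem:good} for good windows and Lemma~\ref{lem:every} for the others. Let $\mathcal G$ be the good event. By \eqref{eq:apriori}, \eqref{eq:closed} and Lemma~\ref{lem:likely}, in the original coordinates,
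\[
 D\ge\E\int_0^\tau\cW_t\,dt+\E\,1_{\mathcal G}\int G_{t_1}\sum_{i,j}\Bigl(\frac{1-t_1}2\nu_i\nu_j-\frac{\mu_i\mu_j}8\Bigr)R_{ij}^2\,d\la-\frac1n .
\]
Define $t_*$ by $(1-t_*)A=\log^2n$. For $t\le t_*\wedge\tau$ we use Welch's bound,
\[
 \sum_{i,j}\nu_i\nu_jR_{ij}^2\ge\frac1n\Bigl(\sum\nu_i\Bigr)^2-\sum\nu_i^2 .
\]
The last sum has negligible mean by \eqref{eq:atoms}. Also $\sum\nu_i\ge\Theta_t''$, and $|\Theta_t''-\Theta_0''|\le C\eps^{1/3}$. These times therefore contribute at least $\frac{t_*}2\int G_0\Theta_0''^2-1$ to $nD$.

In the remaining terms, replace $nR_{ij}^2$ by $\chi_{ij}=\min(nR_{ij}^2,A^2)$. This only decreases them, since every coefficient is nonnegative. Up to time $\tau$, the sums $\sum f_i'f_j'\chi_{ij}$ and $\sum f_if_j\chi_{ij}$ are $\lesssim1$ and have drift $\lesssim\sqrt Q$ in absolute value. After integration against $G_0$, their expectations on $\mathcal G$ therefore equal their initial values up to $A^C\eps^{1/7}$. By \eqref{eq:gumbel}, these initial values are $A^{3/2}\chi$ and $A^{1/2}\chi$, each up to a factor $1+O(L/\sqrt A)$.

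With \eqref{eq:cubic} we obtain
\[
 nD\ge\frac{t_*}2\bigl(W^3+2\sqrt A(\varsigma^2-1)\bigr)+\kappa\chi-L,\qquad\kappa=\sqrt A\Bigl(\frac{\log^2n}2-\frac18\Bigr)-L .
\]
Finally $(1-t_*)W^3=\sqrt A\log^2n+O(L)$ and $\varsigma^2\le L$. This gives (c).
\end{proof}

Two questions remain open. Our upper bound matches $\Pi_n$ up to an exponentially small error, but the lower bound stops at relative order $n^{-1-c}$. Going further would require controlling higher correlations among the $u_i$, which we have not done.

\begin{question}
Is $\mathrm P_n=\Pi_n(1+O(n^{-k}))$ for every $k$?
\end{question}

A positive answer would show that $\mathrm P_n/b_n$ is eventually increasing. This would settle, in large dimensions, the monotonicity question of Milman recorded in \cite{NS}. Corollary~\ref{cor:typical} gives it only across gaps of size $n^{1-c}$.

Step 2 of Lemma~\ref{lem:good} depends on flat interfaces, and we make no claim for curved ones.

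\begin{question}
Does the least area per cell among all partitions into cells of unit volume differ from $\Pi_n$ at relative order $1/n$?
\end{question}

\end{document}
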